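\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Measure versus category in the sup-measurability problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cont}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\I}{{\cal I}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\newcommand{\proj}{{\rm pr}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\non}{{\rm non}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\Sup}{{\rm Sup}}
\newcommand{\Cont}{{\rm Cont}}

\def\proof{\noindent {\sc Proof. }}
\def\qed{\hfill\vrule height6pt width6pt depth1pt\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
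\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}

\newcommand{\thm}[2]{\begin{theorem}\label{#1}{\sl #2}\end{theorem}}
\newcommand{\cor}[2]{\begin{corollary}\label{#1}{\sl #2}\end{corollary}}
\newcommand{\prop}[2]{\begin{proposition}\label{#1}{\sl #2}\end{proposition}}
\newcommand{\lem}[2]{\begin{lemma}\label{#1}{\sl #2}\end{lemma}}
\newcommand{\fact}[2]{\begin{Fact}\label{#1}{\sl #2}\end{Fact}}

\begin{document}

\maketitle

\begin{abstract}
We call $F\colon\R^2\to\R$ {\em sup-measurable\/} when $F(x,g(x))$ is a
measurable function of $x$ whenever $g$ is. It is known to be consistent
that all such $F$ are measurable, and also that every real function is
continuous on a non-null set. The category analogs of both statements are
consistent too. We show that measure and category exclude each other here.
For continuous restrictions this is a theorem of ZFC, and for
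sup-measurability it holds whenever $\cof(\M)\leq\omega_2$. We also show
that all sup-measurable functions are measurable in Laver's model, that the
category analog holds in Miller's model, and that in both models this is
witnessed by permutations of the coordinates of $2^\omega$. Finally, we
prove that von Weizs\"acker's example of a $\sigma$-algebra to which Lebesgue
measure extends, but has no extremal extension, cannot be constructed in ZFC.
This answers a question of Ros{\l}anowski and Shelah.
\end{abstract}

\section{Introduction}

We use \cite{BJ} as a reference for forcing and cardinal invariants and
\cite{Ke} for descriptive set theory. The ideals of null and of meager sets
are denoted by $\N$ and $\M$, and $\I$ stands for either of them. Thus
{\em $\I$-measurable\/} means Lebesgue measurable or having the Baire
property, and for $\I=\M$ the Fubini theorem means the Kuratowski--Ulam
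theorem. A set is {\em $\I$-full\/} if it meets every Borel set not in $\I$,
that is, if it has full outer measure or is nowhere meager, respectively.
Functions are identified with their graphs, so
$\proj(A\cap g)=\{x\colon\la x,g(x)\ra\in A\}$.

Sup-measurability is the condition under which the right-hand side of the
equation $y'=F(x,y)$ remains measurable after a measurable function is
substituted for $y$. The basic question about it is whether it implies the
measurability of $F$. A related question, which comes from Blumberg's
theorem, asks on how large a set an arbitrary function must be continuous.
(See \cite{BC} for the connection.) Together with their category analogs,
they lead to the following four statements.

\begin{description}
\item[$\Sup(\I)$:] If $F\colon\R^2\to\R$ and $x\mapsto F(x,g(x))$ is
$\I$-measurable for every $\I$-measurable $g\colon\R\to\R$, then $F$ is
$\I$-measurable.
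\item[$\Cont(\I)$:] Every $f\colon\R\to\R$ has a continuous restriction to a
set which is not in $\I$.
\end{description}

All four fail under CH. For sup-measurability see \cite{GL} and \cite{GG},
and see \cite{B} and \cite{BC} for weaker assumptions. Each of them is also
consistent with ZFC. This was proved by Shelah \cite{Sh} for $\Cont(\M)$, and
by Ciesielski and Shelah \cite{CS}, with an oracle-cc iteration, for
$\Sup(\M)$. Ros{\l}anowski and Shelah \cite{RS} then introduced the forcing
with measured creatures to obtain $\Sup(\N)$ and $\Cont(\N)$. In all these
models $\cont=\omega_2$, and each construction deals with only one of the two
ideals. Our first theorem shows that they cannot be combined. In it, a
{\em generalized Luzin set\/} is a set of reals of some regular uncountable
cardinality $\kappa$ which meets every meager set in fewer than $\kappa$
points.

\thm{thDich}{
\begin{description}
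\item[(a)] $\Cont(\I)$ implies $\non(\I)<\cov(\I)$. Consequently, ZFC proves
that at least one of $\Cont(\N)$ and $\Cont(\M)$ is false.
\item[(b)] $\Sup(\N)$ is false if $\non(\M)=\omega_1$ or if there is a
generalized Luzin set. $\Sup(\M)$ is false if $\dd=\non(\M)$ or if
$\dd<\cf(\non(\M))$. Consequently, at least one of $\Sup(\N)$ and $\Sup(\M)$
is false if $\cof(\M)\leq\omega_2$, in particular if $\cont\leq\omega_2$.
\end{description}
}

Every finite support iteration of nontrivial ccc forcings whose length has
uncountable cofinality adds a generalized Luzin set. So no such iteration
gives $\Sup(\N)$, and the method of \cite{CS} cannot work for measure.

Unlike (a), part (b) is not an unconditional dichotomy. We do not know
whether $\Sup(\N)$ and $\Sup(\M)$ can hold together when $\cont\geq\omega_3$.
By (b), a model of both would have no generalized Luzin sets, and it would
satisfy $\omega_1<\non(\M)<\dd$ unless $\non(\M)$ is singular.

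Our second theorem shows that no special forcing is needed for either
alternative in (b). {\em Laver's model\/} and {\em Miller's model\/} are the
extensions of a model of CH by the countable support iterations of length
$\omega_2$ of Laver forcing and of Miller forcing.

\thm{thMain}{The following holds for $\I=\N$ in Laver's model and for $\I=\M$
in Miller's model. For every family of at most $\omega_1$ many $\I$-full
subsets of $2^\omega\times2^\omega$ there is a permutation $\pi$ of $\omega$
such that, with $h(x)=x\circ\pi$, the set $\proj(A\cap h)$ is $\I$-full in
$2^\omega$ for every $A$ in the family.}

Note that $h$ is a measure preserving homeomorphism. The corresponding
function is a generic homeomorphism in \cite{CS} and a generic continuous map
in \cite{RS}. Two earlier results are close to Theorem~\ref{thMain}. Judah
and Shelah \cite{JS2} used Miller and Laver reals to destroy Luzin and
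Sierpi\'nski sets. Elekes and P\'alfy \cite{EP} proved that in Miller's model
a set without the Baire property also lacks it relative to some nowhere dense
Cantor set. (Compare \cite{BM}.) For sup-measurability such a Cantor set has
to be the graph of a function.

The last theorem concerns the problem from which $\Cont(\N)$ arose. Assuming
$\non(\N)=\cont$, von Weizs\"acker \cite{vW} found a countably generated
$\sigma$-algebra, containing the Borel subsets of $[0,1]$, for which the
convex set of all extensions of Lebesgue measure is non-empty and has no
extreme point. Whether it is consistent that there is no such
$\sigma$-algebra is left open in the introduction to \cite{RS}.

\thm{thExt}{Assume $\Sup(\N)$. If Lebesgue measure on $[0,1]$ extends to a
measure on a countably generated $\sigma$-algebra $\A$ containing the Borel
sets, then it has an extremal extension to $\A$. Hence the existence of von
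Weizs\"acker's example is independent of ZFC.}

An $\I$-measurable function agrees with a Borel one outside a set in $\I$, so
only Borel $g$ matter in $\Sup(\I)$. Using Borel isomorphisms which preserve
$\I$, we can therefore replace $\R^2$ in $\Sup(\I)$ by the square of $[0,1]$,
of $2^\omega$, or, for category, of $\omega^\omega$. Theorems
\ref{thDich}(b) and \ref{thExt} use $\Sup(\I)$ only through the following
familiar observation.

\prop{pr1}{If $\Sup(\I)$ holds and $A\notin\I$ is a subset of one of these
squares, then $\proj(A\cap g)\notin\I$ for some Borel function $g$.}

\proof Otherwise $\Sup(\I)$, applied to the characteristic function of $A$,
shows that $A$ is $\I$-measurable. Constant functions $g$ show that all
horizontal sections of $A$ are in $\I$. So $A\in\I$ by the Fubini theorem.
\qed

Let us first see what Theorems \ref{thDich} and \ref{thMain} say about the
four statements.

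\cor{cor1}{Exactly one of the four statements holds in Laver's model, namely
$\Sup(\N)$. Exactly one holds in Miller's model, namely $\Sup(\M)$.}

\proof Both models satisfy $\cont=\omega_2$ and $\cov(\N)=\cov(\M)=\omega_1$
\cite[Ch.~7]{BJ}. So, by Theorem~\ref{thDich}, we only need to derive
$\Sup(\I)$ from the conclusion of Theorem~\ref{thMain}.

Suppose that $F\colon2^\omega\times2^\omega\to\R$ is not $\I$-measurable, and
fix $r\in\R$ such that $A=\{F>r\}$ is not $\I$-measurable. Let $B$ be the
intersection of Borel hulls, modulo $\I$, of $A$ and of its complement $A^c$.
Then $B\notin\I$, and the sets $A_0=A\cup B^c$ and $A_1=A^c\cup B^c$ are
$\I$-full. The Borel set $P=\{x\colon B_x\notin\I\}$ is not in $\I$. Let
$Q\subset2^\omega$ be the group of eventually zero sequences. By the zero-one
law and the Fubini theorem, the complement of
\[
D=(P^c\times2^\omega)\cup\bigcup_{q\in Q}(B+\la0,q\ra)
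\]
is in $\I$. Take $h$ from Theorem~\ref{thMain} for the family consisting of
$D$ and all the sets $A_i+\la0,q\ra$, where $i<2$ and $q\in Q$.

The set $\proj(D\cap h)$ is Borel and $\I$-full, so its complement is in
$\I$. Hence there is a $q\in Q$ such that, with $g(x)=h(x)+q$, the Borel set
$E=\proj(B\cap g)$ is not in $\I$. The sets $\proj(A_0\cap g)$ and
$\proj(A_1\cap g)$ are $\I$-full, and their traces on $E$ are
$E\cap\proj(A\cap g)$ and $E\setminus\proj(A\cap g)$. Therefore
$\proj(A\cap g)=\{x\colon F(x,g(x))>r\}$ is not $\I$-measurable. \qed

\section{Reduction of Theorem~\ref{thMain} to the main lemma}

The permutation will be read off a single generic real. At each step we
exchange the first coordinate not yet used with a distant one, whose position
is the next value of the real. Whatever a typical pair $\la x,y\ra$ looks
like on the first of these coordinates, infinitely many choices of the second
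one are consistent with the equation $y=x\circ\pi$. This is exactly the
amount of freedom that Laver and Miller trees require.

Let $\Sigma$ be the tree of finite strictly increasing sequences of natural
numbers. It is isomorphic to $\omega^{<\omega}$, so we may take the
conditions of both forcings to be subtrees of $\Sigma$. In a {\em Laver
tree\/} the stem and all nodes above it have infinitely many immediate
successors. In a {\em Miller tree\/} every node has either one or infinitely
many immediate successors, and extends to a node of the second kind. Smaller
trees are stronger. For $s\in T$ we write $T_s$ for the tree of all nodes of
$T$ comparable with $s$.

For $s\in\Sigma$ define a permutation $\pi_s$ of a finite subset of $\omega$
as follows. Put $\pi_\emptyset=\emptyset$. If $s^\frown k\in\Sigma$, let $n$
be the least number outside $\dom(\pi_s)$, let $k'$ be the least number
$\geq k$ outside $\dom(\pi_s)\cup\{n\}$, and put
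\begin{equation}\label{eqPi}
\pi_{s^\frown k}=\pi_s\cup\{\la n,k'\ra,\la k',n\ra\}.
\end{equation}
The domain of $\pi_s$ has $2|s|$ elements and contains all numbers less than
$|s|$. So for every strictly increasing $m\in\omega^\omega$ the union
$\pi_m=\bigcup_{l<\omega}\pi_{m\restriction l}$ is a permutation of $\omega$.
Let $h_m(x)=x\circ\pi_m$.

\lem{lemMain}{Let $A\subset2^\omega\times2^\omega$ and let $\dot m$ be the
name for the generic real.
\begin{description}
\item[(a)] If $A$ is $\N$-full, then Laver forcing forces that
$\proj(A\cap h_{\dot m})$ is $\N$-full.
\item[(b)] If $A$ is $\M$-full, then Miller forcing forces that
$\proj(A\cap h_{\dot m})$ is $\M$-full.
\end{description}
}

The lemma is proved in the next section. The later steps of the iteration do
no harm because of the following known preservation theorems. (See \cite{JS1}
and \cite{Pa} for the first one, \cite{JS2} for the second, and
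\cite[Sec.~6.3 and~7.3]{BJ} for both.)

\fact{fPres}{A countable support iteration of Laver forcing preserves the
outer measure of every subset of $2^\omega$ from the ground model. After a
countable support iteration of Miller forcing, every non-meager subset of
$2^\omega$ from the ground model is still non-meager.}

\noindent{\sc Proof of Theorem~\ref{thMain}.}
Let $G$ be generic over $V\models{\rm CH}$ for the appropriate iteration
$P_{\omega_2}$, and let $V_\alpha=V[G\cap P_\alpha]$. We use the standard
properties of these iterations. The forcing $P_{\omega_2}$ is proper and
$\omega_2$-cc. For $\alpha<\omega_2$ there is in $V$ a set of $\omega_1$ many
$P_\alpha$-names whose values give all reals of $V_\alpha$. No new reals
appear at stages of cofinality $\omega_1$. Finally, $V[G]$ is an extension of
each $V_\alpha$ by an iteration of the same kind.

Let $A_i$, $i<\omega_1$, be $\I$-full sets in $V[G]$, with names $\dot A_i$.
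In $V$ fix, for every $i$ and every one of the above names $\dot z$, a
maximal antichain deciding whether $\dot z\in\dot A_i$. For each
$\alpha<\omega_2$ there is an $\alpha'<\omega_2$ such that
\begin{itemize}
\item the antichains fixed for the $P_\alpha$-names are contained in
$P_{\alpha'}$, and
\item for every $i$, each Borel set not in $\I$ which is coded in $V_\alpha$
meets $A_i\cap V_{\alpha'}$.
\end{itemize}
Take $\delta<\omega_2$ of cofinality $\omega_1$ which is closed under
$\alpha\mapsto\alpha'$. By the first condition each
$A_i'=A_i\cap V_\delta$ belongs to $V_\delta$, and by the second it is
$\I$-full there.

Let $m$ be the generic real added over $V_\delta$ at stage $\delta$. By
Lemma~\ref{lemMain} the sets $\proj(A_i'\cap h_m)$ are $\I$-full in
$V_{\delta+1}$. By Fact~\ref{fPres}, applied in the category case to their
traces on the basic open sets, they remain $\I$-full in $V[G]$. As
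$A_i'\subset A_i$, the permutation $\pi_m$ is as required. \qed

\section{Proof of Lemma~\ref{lemMain}}

Let $\mu$ be the usual measure on $2^\omega$ and $\mu^2$ its square. The
basic open set determined by a finite sequence $\sigma$ is denoted by
$[\sigma]$, and $\limsup_kB_k$ is the set of points which lie in infinitely
many $B_k$. For $s\in\Sigma$ consider the clopen set
\[
K_s=\{\la x,y\ra\in2^\omega\times2^\omega\colon
y(i)=x(\pi_s(i))\mbox{ for all }i\in\dom(\pi_s)\}.
\]
These sets decrease along $\Sigma$, and
\begin{equation}\label{eqGraph}
h_m=\bigcap_{l<\omega}K_{m\restriction l}.
\end{equation}
Every vertical section of $K_s$ has measure $4^{-|s|}$. In particular it is
non-empty, and $\nu_s(B)=4^{|s|}\mu^2(B\cap K_s)$ defines a probability
measure whose first marginal is $\mu$.

\fact{fMix}{If $s\in\Sigma$ and $B\subset2^\omega\times2^\omega$ is Borel,
then $\lim_{k\to\infty}\nu_{s^\frown k}(B)=\nu_s(B)$.}

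\proof Let $n$ be as in (\ref{eqPi}). For large $k$ we have $k'=k$, so that
\[
K_{s^\frown k}=K_s\cap\{\la x,y\ra\colon x(k)=y(n)\ \&\ y(k)=x(n)\}.
\]
If $B$ is clopen and $k$ is large, then $B\cap K_s$ does not depend on $x(k)$
and $y(k)$. Hence $\mu^2(B\cap K_{s^\frown k})=\frac14\mu^2(B\cap K_s)$, that
is, $\nu_{s^\frown k}(B)=\nu_s(B)$. The general case follows by approximating
$B$ by clopen sets, since $\nu_s$ and all $\nu_{s^\frown k}$ are bounded by
$4^{|s|+1}\mu^2$. \qed

\noindent{\sc Proof of (a).}
The argument is modeled on the proofs that Laver forcing preserves outer
measure \cite{JS1,Pa}. The difference is that the measure now depends on the
node.

If (a) fails, then there are a Laver tree $T$, a rational $q<1$, and a name
$\dot U$ for an open subset of $2^\omega$ such that
\begin{equation}\label{eqL}
T\Vdash\mbox{``}\proj(A\cap h_{\dot m})\subset\dot U
\mbox{ and }\mu(\dot U)\leq q.\mbox{''}
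\end{equation}
Let $s_0$ be the stem of $T$ and let $2^{<\omega}=\{\sigma_n\colon n<\omega\}$.
Recall that any sentence is decided by some extension of a given Laver tree
with the same stem. For $n=0,1,\ldots$ in turn, replace each $T_s$ with
$|s|=|s_0|+n$ by such an extension which decides
``$[\sigma_n]\subset\dot U$.'' Each level is changed only finitely many
times, so the result is a Laver tree with stem $s_0$. We call it $T$ again.

From now on $s$ ranges over the nodes of $T$ which extend $s_0$. Put
\[
U_s=\bigcup\{[\sigma]\colon T_s\Vdash[\sigma]\subset\dot U\}.
\]
These sets increase along $T$, they satisfy $\mu(U_s)\leq q$, and
\begin{equation}\label{eqU}
T\Vdash\dot U=\bigcup_{l\geq|s_0|}U_{\dot m\restriction l}.
\end{equation}
Define Borel sets $B^\alpha_s$, $\alpha<\omega_1$, by
\[
B^0_s=K_s\setminus(U_s\times2^\omega),\qquad
B^{\alpha+1}_s=\limsup_{k\colon s^\frown k\in T}B^\alpha_{s^\frown k},
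\]
taking intersections at limit stages. Since $B^0_{s^\frown k}\subset B^0_s$,
we have $B^1_s\subset B^0_s$. The successor operation is monotone, so by
induction the sets $B^\alpha_s$ decrease with $\alpha$. We claim that
\begin{equation}\label{eqBig}
\nu_s(B^\alpha_s)\geq1-q\quad\mbox{for all $s$ and $\alpha<\omega_1$.}
\end{equation}
For $\alpha=0$ this holds because the first marginal of $\nu_s$ is $\mu$, and
limit stages are clear. Assume (\ref{eqBig}) for $\alpha$, fix $s$, and let
\[
D_j=\bigcup\{B^\alpha_{s^\frown k}\colon k\geq j\ \&\ s^\frown k\in T\}.
\]
Then $\nu_{s^\frown k}(D_j)\geq1-q$ for infinitely many $k$, so
$\nu_s(D_j)\geq1-q$ by Fact~\ref{fMix}. As the sets $D_j$ decrease to
$B^{\alpha+1}_s$, this proves (\ref{eqBig}) for $\alpha+1$.

A non-increasing $\omega_1$-sequence of reals is eventually constant, and $T$
is countable. So there is an $\alpha<\omega_1$ for which
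$Z=\bigcup_s(B^\alpha_s\setminus B^{\alpha+1}_s)$ is $\mu^2$-null. By
(\ref{eqBig}) the Borel set $B^\alpha_{s_0}\setminus Z$ has positive
$\mu^2$-measure, and so it contains a point $\la x,y\ra\in A$. Whenever
$\la x,y\ra\in B^\alpha_s$, we also have $\la x,y\ra\in B^{\alpha+1}_s$. This
means that $\la x,y\ra\in B^\alpha_{s^\frown k}$ for infinitely many $k$ with
$s^\frown k\in T$. Hence there is a Laver tree $T'\subset T$ with stem $s_0$
such that
\[
\la x,y\ra\in B^\alpha_s\subset K_s\setminus(U_s\times2^\omega)
\quad\mbox{whenever }s_0\subset s\in T'.
\]
By (\ref{eqGraph}) and (\ref{eqU}), $T'$ forces that $h_{\dot m}(x)=y$ and
$x\notin\dot U$. This contradicts~(\ref{eqL}). \qed

For category, the role of Fact~\ref{fMix} is played by the following fact.

\fact{fOpen}{For every $s\in\Sigma$ and every non-empty clopen $R\subset K_s$
there is an $N<\omega$ with this property. If $k\geq N$,
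$s^\frown k\subset t\in\Sigma$, and $|t|\geq N$, then
$R\cap K_t=(O\times2^\omega)\cap K_t$ for some non-empty clopen
$O\subset2^\omega$.}

\proof Choose $N$ such that $R$ depends only on $x\restriction N$ and
$y\restriction N$. Let $t$ be as in the statement and take $\la x,y\ra\in R$.
Since $t$ is increasing, each transposition of $n$ and $k'$ added in
(\ref{eqPi}) on the way from $s$ to $t$ has $k'\geq N$. For each of them
redefine $x(k')$ to be $y(n)$, and $y(k')$ to be $x(n)$. The transpositions
which make up $\pi_t$ are disjoint, so the new point lies in $R\cap K_t$.
Thus $R\cap K_t\neq\emptyset$.

Since $N\subset\dom(\pi_t)$, on $K_t$ the sequence $y\restriction N$ is a
function of finitely many coordinates of $x$. So $R\cap K_t$ has the required
form. \qed

\noindent{\sc Proof of (b).}
If (b) fails, then there are a Miller tree $T$, a $\sigma\in2^{<\omega}$, and
names $\dot U_n$ for dense open subsets of $2^\omega$ such that
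\begin{equation}\label{eqM}
T\Vdash\proj(A\cap h_{\dot m})\cap[\sigma]\cap\bigcap_{n<\omega}\dot U_n
=\emptyset.
\end{equation}
By recursion on $\tau\in\omega^{<\omega}$ we choose a Miller tree $T^\tau$,
with stem $s_\tau$, and a non-empty clopen set $W_\tau\subset K_{s_\tau}$.
Start with $T^\emptyset=T$ and
$W_\emptyset=([\sigma]\times2^\omega)\cap K_{s_\emptyset}$.

Given $T^\tau$ and $W_\tau$, list the non-empty clopen subsets of $W_\tau$ as
$\la R_j\colon j<\omega\ra$, each infinitely often. By Fact~\ref{fOpen} there
are nodes $t_j\in T^\tau$, extending pairwise distinct immediate successors
of $s_\tau$, and non-empty clopen sets $O_j$ such that
$(O_j\times2^\omega)\cap K_{t_j}\subset R_j$. Since $\dot U_{|\tau|}$ is
forced to be dense and open, we can find a Miller tree
$T^{\tau^\frown j}\subset(T^\tau)_{t_j}$ and a basic open set
$[\rho_j]\subset O_j$ with
\[
T^{\tau^\frown j}\Vdash[\rho_j]\subset\dot U_{|\tau|}.
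\]
Put $W_{\tau^\frown j}=([\rho_j]\times2^\omega)\cap K_{s_{\tau^\frown j}}$.
This is a non-empty clopen subset of $R_j$, and the recursion is complete.

By the choice of the $R_j$, the set $\limsup_jW_{\tau^\frown j}$ is a dense
$G_\delta$ in $W_\tau$. Since $A$ is nowhere meager, there is a point
\[
\la x,y\ra\in(A\cap W_\emptyset)\setminus
\bigcup_{\tau}\Bigl(W_\tau\setminus\limsup_jW_{\tau^\frown j}\Bigr).
\]
Every node of the tree $S=\{\tau\colon\la x,y\ra\in W_\tau\}$ has infinitely
many immediate successors in $S$. So the initial segments of the nodes
$s_\tau$, $\tau\in S$, form a Miller tree $T'\subset T$, and
$T'_{s_\tau}\subset T^\tau$ for $\tau\in S$.

Fix $n<\omega$. The conditions $T'_{s_\tau}$ with $\tau\in S$ and
$|\tau|=n+1$ form a maximal antichain below $T'$. As $\la x,y\ra\in W_\tau$,
each of them forces that $x\in\dot U_n$ and
$\la x,y\ra\in K_{\dot m\restriction n}$. Hence $T'$ forces that
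$x\in[\sigma]\cap\bigcap_n\dot U_n$ and $h_{\dot m}(x)=y$. This
contradicts~(\ref{eqM}). \qed

\section{Proof of Theorem~\ref{thDich}}

Three classical results will be used, all of which are in \cite[Ch.~2]{BJ}.
\begin{itemize}
\item (Rothberger) $\cov(\M)\leq\non(\N)$ and $\cov(\N)\leq\non(\M)$.
\item (Fremlin) $\cof(\M)=\max\{\dd,\non(\M)\}$.
\item (Bartoszy\'nski) Given fewer than $\non(\M)$ elements of
$\omega^\omega$, there is an element of $\omega^\omega$ eventually different
from each of them.
\end{itemize}

For part (a) we need the following fact about preimages of small sets.

\fact{fSmall}{Let $g\colon\R\to\R$ be Borel and let $S\subset\R$ have
cardinality less than $\non(\I)$. If $g^{-1}(s)\in\I$ for every $s\in S$,
then $g^{-1}(S)\in\I$.}

\proof For $\I=\N$, consider the image under $g$ of a probability measure
equivalent to Lebesgue measure. The set $S$ contains none of its atoms. It is
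also null for the non-atomic part, since that part is isomorphic to a
multiple of Lebesgue measure on $[0,1]$. So $g^{-1}(S)\in\N$.

For $\I=\M$, let $g$ be continuous on a dense $G_\delta$ set $D$. Let $O$ be
the union of all open intervals $J$ such that $g$ is constant on $J\cap D$.
Then $g^{-1}(S)$ misses $O\cap D$, so we are done if $O$ is dense. Otherwise
list the rational open intervals disjoint from $O$ as
$\la J_n\colon n<\omega\ra$, each infinitely often. The set $g[J_n\cap D]$ is
infinite, so there are pairwise disjoint open sets $V_{n,k}$, $k<\omega$, all
of which meet it.

For $s\in S$ let $e_s(n)$ be the $k$ with $s\in V_{n,k}$, or $0$ if there is
none. Take $e\in\omega^\omega$ eventually different from every $e_s$. Then
$G=\limsup_nV_{n,e(n)}$ misses $S$. For each $l$ the set
$D\cap g^{-1}\bigl(\bigcup_{n\geq l}V_{n,e(n)}\bigr)$ is open in $D$ and
meets every $J_n$. So $g^{-1}(G)$ is comeager in the interior of
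$\R\setminus O$, and $g^{-1}(S)$ is meager. \qed

\noindent{\sc Proof of Theorem~\ref{thDich}(a).}
We map the line, with fibers in $\I$, into a universally small set of
cardinality $\non(\I)$. Such sets are due to Grzegorek \cite{Gr1,Gr2}, and
Fremlin used them to show that $\Cont(\N)$ has no version for partial
functions. (See the introduction to \cite{RS}.) We give a direct argument
which covers both ideals.

Assume that $\cov(\I)\leq\kappa=\non(\I)$. Fix a function
$\alpha\colon\R\to\kappa$ with all fibers in $\I$, and a set
$\{x_\beta\colon\beta<\kappa\}\notin\I$. The usual coding of null $G_\delta$
sets, or of meager $F_\sigma$ sets, gives a Borel set $U\subset\R^2$ such
that all vertical sections $U_w$ are in $\I$, and every set in $\I$ is
contained in $U_w$ for continuum many $w$. Choose pairwise distinct $w_\xi$,
$\xi<\kappa$, with $\{x_\beta\colon\beta\leq\xi\}\subset U_{w_\xi}$, and put
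$f(t)=w_{\alpha(t)}$. The fibers of $f$ are in $\I$.

Suppose that $f\restriction X$ is continuous, and extend it to a Borel
function $g\colon\R\to\R$. We will show that $X\in\I$. All vertical sections
of the Borel set $\{\la t,x\ra\colon x\in U_{g(t)}\}$ are in $\I$. So, by the
Fubini theorem, there is a $\beta<\kappa$ with
$\{t\colon x_\beta\in U_{g(t)}\}\in\I$. This set contains every $t\in X$ with
$\alpha(t)\geq\beta$.

The rest of $X$ is contained in $g^{-1}(S)$, where
$S=\{w_\xi\colon\xi<\beta\}$. The set $S_0$ of those $s\in S$ for which
$g^{-1}(s)\notin\I$ is countable, so
$X\cap g^{-1}(S_0)\subset f^{-1}(S_0)\in\I$. Finally,
$g^{-1}(S\setminus S_0)\in\I$ by Fact~\ref{fSmall}. Thus $X\in\I$, and
$\Cont(\I)$ fails.

If both $\Cont(\N)$ and $\Cont(\M)$ were true, we would therefore have
\[
\non(\M)<\cov(\M)\leq\non(\N)<\cov(\N)\leq\non(\M),
\]
which is impossible. \qed

Part (b) is contained in the next two lemmas. The first one rests on the idea
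that a closed null set is covered by the null set coded by a Cohen real.
(Compare \cite{BS}.)

\lem{lemN}{If $\non(\M)=\omega_1$ or there is a generalized Luzin set, then
$\Sup(\N)$ is false.}

\proof For $n\geq1$ let $C_n$ be the countable set of all continuous maps
from $2^\omega$ into $2^n$, with the discrete topology. The space
$C=\prod_{n\geq1}C_n$ is homeomorphic to the irrationals. Either assumption
gives a regular uncountable $\kappa$ and countable sets $S_\xi\subset C$,
$\xi<\kappa$, such that
\begin{equation}\label{eqS}
\mbox{every comeager subset of $C$ meets $S_\xi$ for all sufficiently large
$\xi$.}
\end{equation}
Indeed, take the initial segments of a non-meager set enumerated in type
$\omega_1$, or the singletons of a generalized Luzin set.

For $x\in2^\omega$ and $\xi<\kappa$ the set
\[
N_\xi(x)=\bigcup_{c\in S_\xi}\{y\in2^\omega\colon
y\restriction n=c_n(x)\mbox{ for infinitely many }n\}
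\]
is null by the Borel--Cantelli lemma. Let $g\colon2^\omega\to2^\omega$ be
continuous. For comeager many $c\in C$ there are infinitely many $n$ such
that $c_n$ is the map $x\mapsto g(x)\restriction n$. So, by (\ref{eqS}),
there is a $\beta(g)<\kappa$ such that
\begin{equation}\label{eqCatch}
g(x)\in N_\xi(x)\quad\mbox{for all $x\in2^\omega$ and $\xi\geq\beta(g)$.}
\end{equation}

Fix $x^*\in2^\omega$ and let $E_\xi=\bigcap_{\eta\geq\xi}N_\eta(x^*)$. These
null sets increase with $\xi$. By (\ref{eqCatch}), applied to constant
functions, they cover $2^\omega$. Let $\xi(x)$ be the least $\xi$ with
$x\in E_\xi$, and put
\[
A=\{\la x,y\ra\in2^\omega\times2^\omega\colon y\notin N_{\xi(x)}(x)\}.
\]
All vertical sections of $A$ have measure one, so $A\notin\N$. If $g$ is
continuous, then (\ref{eqCatch}) gives
$\proj(A\cap g)\subset E_{\beta(g)}\in\N$. A continuous map from a closed
subset of $2^\omega$ into $2^\omega$ extends continuously to $2^\omega$. So,
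by Luzin's theorem, $\proj(A\cap g)\in\N$ for every Borel $g$ as well. By
Proposition~\ref{pr1}, $\Sup(\N)$ fails. \qed

The second lemma uses a standard description of comeager sets.

\begin{itemize}
\item[($*$)] If $G\subset\omega^\omega$ is comeager and $w\in\omega^\omega$,
then there are a $z\in\omega^\omega$ and a partition of $\omega$ into
consecutive finite intervals $I_n$ with this property. Every $y$ which equals
$z$ on infinitely many $I_n$, and equals $w$ on the remaining ones, belongs
to $G$.
\end{itemize}
To see this, let $G\supset\bigcap_nU_n$, where the $U_n$ are decreasing,
dense, and open. Choose $I_n$ and $z\restriction I_n$ recursively, so that
$[s\cup(z\restriction I_n)]\subset U_n$ for each of the finitely many
$s\in\prod_{i<\min I_n}\{w(i),z(i)\}$.

\lem{lemM}{If $\dd=\non(\M)$ or $\dd<\cf(\non(\M))$, then $\Sup(\M)$ is
false.}

\proof Let $\kappa=\non(\M)$. In both cases $\cof(\M)=\kappa$. So there are
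dense $G_\delta$ sets $G_\xi\subset\omega^\omega\times\omega^\omega$,
$\xi<\kappa$, such that every comeager set contains one of them. Write
$G_\xi(x)$ for the vertical section of $G_\xi$ at $x$, and pick $x_\xi$ for
which $G_\xi(x_\xi)$ is comeager. We will find $y_\xi\in G_\xi(x_\xi)$ such
that
\begin{itemize}
\item[($**$)] for every Borel $g\colon\omega^\omega\to\omega^\omega$ there
are a $\beta<\kappa$ and a meager set $M$ such that $g(x_\xi)\neq y_\xi$
whenever $\xi>\beta$ and $x_\xi\notin M$.
\end{itemize}
This is enough. The set $A=\{\la x_\xi,y_\xi\ra\colon\xi<\kappa\}$ is then
non-meager, while $\proj(A\cap g)\subset M\cup\{x_\xi\colon\xi\leq\beta\}$ is
meager for every Borel $g$. So Proposition~\ref{pr1} applies.

\medskip
\noindent{\em Case 1: $\dd=\kappa$.}
For $v\in\omega^\omega$ let $v^+(i)=\max_{j\leq i}v(j)$. Given a comeager
$G\subset\omega^\omega$, apply ($*$) with $w=0$, and put
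$b_G(i)=\max z[I_{n+1}]$ for $i\in I_n$. If $v\not\leq^*b_G$, then
$z\leq v^+$ on infinitely many of the intervals. Hence
\begin{equation}\label{eqB}
\mbox{if $v\not\leq^*b_G$, then $y\leq v^+$ for some $y\in G$.}
\end{equation}
Also, a comeager set is not covered by fewer than $\dd$ many $\sigma$-compact
sets. Indeed, $\omega^\omega$ is homeomorphic to the group
${\mathbb Z}^\omega$, where every element is a difference of two members of
any given comeager set. So such a cover would give one of the whole space.

We can therefore choose $y_\xi\in G_\xi(x_\xi)$ such that
$y_\xi\not\leq^*b_{G_\beta(x_\xi)}$ for every $\beta<\xi$ for which
$G_\beta(x_\xi)$ is comeager.

Let $g$ be Borel. The Borel set $\{\la x,y\ra\colon y\leq g(x)^+\}$ has
compact vertical sections. So it is meager, and it misses some $G_\beta$. Let
$M$ be the meager set of those $x$ for which $G_\beta(x)$ is not comeager. By
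(\ref{eqB}) we have $g(x)\leq^*b_{G_\beta(x)}$ for all $x\notin M$. This
gives ($**$).

\medskip
\noindent{\em Case 2: $\dd<\cf(\kappa)$.}
Let $\B$ be a family of at most $\dd$ infinite subsets of $\omega$ whose
increasing enumerations are unbounded with respect to $\leq^*$. For every
partition of $\omega$ into finite intervals, some $a\in\B$ misses infinitely
many of them.

Let $\F$ be the countable discrete set of all finite sums of characteristic
functions of basic open subsets of $\omega^\omega$. Every continuous map from
a compact subset of $\omega^\omega$ into $\omega$ extends to a member of
$\F$. Fix a non-meager set $\{c^\beta\colon\beta<\kappa\}\subset\F^\omega$,
and write $c^\beta(x)=\la c^\beta_i(x)\colon i<\omega\ra$.

For $\xi<\kappa$ take $w_\xi$ eventually different from all $c^\beta(x_\xi)$,
$\beta<\xi$. By ($*$) and the choice of $\B$, there are $a_\xi\in\B$ and
$y_\xi\in G_\xi(x_\xi)$ such that $y_\xi$ equals $w_\xi$ on $a_\xi$.

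Let $g$ be Borel. Its graph is a continuous image of $\omega^\omega$, so it
is a union of at most $\dd$ compact sets $H$. Each $H$ is a continuous
function with compact domain. Thus for each $H$ and each $a\in\B$ the set
\[
\{c\in\F^\omega\colon(\exists^\infty i\in a)
(\forall\la x,y\ra\in H)\ c_i(x)=y(i)\}
\]
is comeager, and it contains some $c^{\beta(H,a)}$. Since $\dd<\cf(\kappa)$,
the ordinals $\beta(H,a)$ have an upper bound $\beta<\kappa$. Suppose that
$\xi>\beta$ and that $\la x_\xi,y_\xi\ra$ lies in one of the sets $H$. Then
$w_\xi$ agrees with $c^{\beta(H,a_\xi)}(x_\xi)$ at infinitely many points of
$a_\xi$, contrary to its choice. So ($**$) holds with $M=\emptyset$. \qed

To finish the proof of Theorem~\ref{thDich}(b), let $\cof(\M)\leq\omega_2$.
If $\non(\M)=\omega_1$, then Lemma~\ref{lemN} applies. Otherwise
$\dd\leq\omega_2=\non(\M)$, and Lemma~\ref{lemM} applies.

\section{Proof of Theorem~\ref{thExt}}

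Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $\bar\lambda$ be an
extension of $\lambda$ to $\A$. Suppose that the sets $E_n$, $n<\omega$,
generate $\A$, and put $f=\sum_n2\cdot3^{-n-1}\chi_{E_n}$. Then
\[
\A=\{\proj(B\cap f)\colon B\subset[0,1]^2\mbox{ is Borel}\}.
\]
The formula $\nu(B)=\bar\lambda(\proj(B\cap f))$ defines a Borel probability
measure on the square. Its first marginal is $\lambda$, and it vanishes on
every Borel set disjoint from $f$. Disintegrate $\nu$ over the first
coordinate, and let $\Phi(x,\cdot)$ be the quantile function of the
conditional measure at $x$. Then $\Phi\colon[0,1]^2\to[0,1]$ is Borel, and
the map $\Psi(x,t)=\la x,\Phi(x,t)\ra$ carries planar Lebesgue measure to
$\nu$. The next step is close to the reduction in \cite[Prop.~4.1]{RS}.

\fact{fAgree}{For every Borel $P\subset[0,1]$ with $\lambda(P)>0$ there is a
Borel function $g$ such that $\{x\in P\colon f(x)=g(x)\}\notin\N$.}

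\proof Let $A=\{\la x,t\ra\in P\times[0,1]\colon\Phi(x,t)=f(x)\}$. Suppose
that $A$ is contained in a null Borel set $Z$. Then the analytic set
$\Psi[(P\times[0,1])\setminus Z]$ is disjoint from $f$ and has $\nu$-measure
$\lambda(P)$. So it contains a Borel set of positive $\nu$-measure disjoint
from $f$, which is impossible.

Thus $A\notin\N$. By Proposition~\ref{pr1} there is a Borel function $u$ with
$\proj(A\cap u)\notin\N$, and $g(x)=\Phi(x,u(x))$ is as required. \qed

Take a maximal disjoint family of Borel sets $P_n$ of positive measure such
that, for some Borel $g_n$, the set $\{x\in P_n\colon f(x)=g_n(x)\}$ has full
outer measure in $P_n$. This family is countable. Its union has measure one,
since otherwise we could add to it a Borel hull of the set given by
Fact~\ref{fAgree} for the complement. Gluing the $g_n$, we get a Borel
function $g$ for which $X=\{x\colon f(x)=g(x)\}$ has outer measure one.

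Every set $E=\proj(B\cap f)\in\A$ has the same trace on $X$ as the Borel set
$E'=\proj(B\cap g)$. Hence $\lambda'(E)=\lambda^*(E\cap X)$ is a measure on
$\A$ which extends $\lambda$, and $\lambda'(E\triangle E')=0$. Suppose that
$\lambda'=\frac12(\lambda_0+\lambda_1)$, where $\lambda_0$ and $\lambda_1$
are extensions of $\lambda$ to $\A$. Then $\lambda_i(E\triangle E')=0$, and
so $\lambda_i(E)=\lambda(E')=\lambda'(E)$ for $i<2$ and all $E\in\A$. Thus
$\lambda'$ is extremal.

So von Weizs\"acker's example, which exists under CH, does not exist in
Laver's model, nor in the model of $\Sup(\N)$ from \cite{RS}. \qed

\end{document}
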